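\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\ot}{\otimes}
\newcommand{\du}{\,\mathrm{d}u}

\begin{document}
\title{Minimal length in an orbit closure via Gelfand's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
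Let a complex reductive group act linearly on a finite-dimensional Hermitian space, with a maximal compact subgroup acting by unitaries.
A theorem of Franks and Walter, which also follows from work of S.~Zhang, identifies the distance from the origin to the orbit of a vector~$v$ with the exponential growth rate of the invariant part of~$v^{\ot k}$.

We give a half-page proof that estimates no integral.
If the growth rate is less than~$r$, then averaging over the compact subgroup is a bounded functional on a Banach algebra of power series on the ball of radius~$r$.
The ideal of the orbit therefore stays proper in this algebra, so it has a zero in the closed ball.
The same argument applies to every compactly supported probability measure on an affine variety.
We also give an independent short proof by calculus, which yields a polynomial lower bound.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
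Let $G$ be a connected complex reductive group with maximal compact subgroup~$K$, and let $V$ be a finite-dimensional rational representation of~$G$ with a $K$-invariant inner product.
There are two natural ways to measure how far a vector $v\in V$ is from being unstable.
The geometric one is its \emph{capacity},
\[
  \capa(v) := \inf_{g\in G} \, \norm{gv}.
\]
The algebraic one is the size of $\Pi_k v^{\ot k}$, where $\Pi_k$ projects $V^{\ot k}$ orthogonally onto its $G$-invariant vectors.
This tensor records the values at~$v$ of all homogeneous invariant polynomials of degree~$k$.
By classical results of Hilbert and Mumford~\cite{MFK}, it vanishes for all $k\geq1$ exactly when $\capa(v)=0$.
The main theorem of Franks and Walter~\cite[Theorem~1.1]{FW} turns this equivalence into a formula, which they call \emph{strong duality}.

\begin{thm}[Zhang; Franks--Walter]\label{thm:main}
Every $v\in V$ satisfies
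\[
  \limsup_{k\to\infty} \, \norm{\Pi_k v^{\ot k}}^{\frac1k} = \capa(v).
\]
\end{thm}

\noindent
The purpose of this note is to give a simpler proof.
We first describe the idea and two complements.

\subsection{Moments and the Nullstellensatz}
If $u\in K$ is Haar random, then $\Pi_k v^{\ot k}$ is the $k$-th moment of the random vector~$uv$.
Suppose that all moments with $k\geq1$ vanish.
Then $\EE\, p(uv)=p(0)$ for every polynomial~$p$.
A polynomial that vanishes on the orbit must therefore vanish at the origin, so the origin lies in the orbit closure.
This is a form of the classical argument for the qualitative statement.

Now suppose only that the moments are $O(r^k)$.
Then $p\mapsto\EE\, p(uv)$ extends continuously to a Banach algebra of power series on the ball of radius~$r$.
This functional kills the ideal of the orbit but not the constant~$1$, so the closure of that ideal is proper.
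Gelfand's theorem, the Nullstellensatz for commutative Banach algebras, gives a common zero in the closed ball.
Hence $\capa(v)\leq r$, which is the hard half of Theorem~\ref{thm:main}.

\subsection{Highest weights and isotypical components}
For a dominant weight~$\lambda$, let $V_\lambda$ be the irreducible representation of highest weight~$\lambda$, with a $K$-invariant inner product and a unit highest weight vector~$v_\lambda$, and let $v_\lambda^\dagger=\braket{v_\lambda,\cdot}\in V_\lambda^*$.
Write $\Pi_{k,\lambda}$ and $\Pi^+_{k,\lambda}$ for the orthogonal projections of $V^{\ot k}$ onto the isotypical component of type~$\lambda$ and onto the highest weight vectors in it.
Both are set to zero when $\lambda$ is not a dominant weight.
Given a rational point~$\theta$ of the positive Weyl chamber, let $\ell\geq1$ be the least integer such that $\lambda=\ell\theta$ is a weight, and put
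\[
  \capa_\theta(v) := \inf_{g\in G} \, \norm{g v_\lambda^\dagger}^{\frac1\ell} \norm{gv},
  \qquad
  \Capa_\theta(v) := \sup_{u\in K} \capa_\theta(uv).
\]
The factor $\norm{g v_\lambda^\dagger}^{1/\ell}$ is the absolute character of~\cite{FW}.
Theorem~\ref{thm:main} implies the following two formulas~\cite[Theorems~1.2 and~1.3]{FW}, whose derivation we include for completeness.

\begin{thm}[Franks--Walter]\label{thm:theta}
For every $v\in V$ and every $\theta$ as above,
\[
  \limsup_{k\to\infty} \, \norm{\Pi^+_{k,k\theta} v^{\ot k}}^{\frac1k} = \capa_\theta(v),
  \qquad
  \limsup_{k\to\infty} \, \norm{\Pi_{k,k\theta} v^{\ot k}}^{\frac1k} = \Capa_\theta(v).
\]
\end{thm}

\subsection{Polynomial lower bounds}
The Banach algebra argument sees only exponential rates.
A different short argument shows that
\begin{equation}\label{eq:poly}
  \norm{\Pi_k v^{\ot k}}^2 \geq k^{-\dim K-2} \capa(v)^{2k}
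  \qquad\text{for infinitely many } k.
\end{equation}
This is a second complete proof of Theorem~\ref{thm:main}, and it uses neither Banach algebras nor any theorem about orbit closures.

\subsection{Related work}
As noted in~\cite{FW}, Theorem~\ref{thm:main} can be extracted from Zhang's work in arithmetic geometry~\cite[Stmt.~1.6]{Zhang}.
The simplest earlier proof that we know of is that of Franks and Walter.
They pass to a zero of the moment map and use a lemma of Ness on its stabilizer to select a progression of degrees.
They then descend to a Riemannian homogeneous space and carry out Laplace's method in normal coordinates, which ends with dominated convergence to a Gaussian integral.
None of these steps occurs in Section~\ref{sec:proof}.
Their computation also gives the exact power of~$k$ in the asymptotics~\cite[Proposition~3.1]{FW}.
That refinement is not part of Theorem~\ref{thm:main}, and we do not recover it.
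Botero, Christandl, and Vrana~\cite{BCV} obtained related large deviation results by exponential tilting.

The tools used here have appeared in neighboring problems.
Gichev~\cite{Gichev06,Gichev09} combines Haar averages with maximal ideal spaces of function algebras on compact orbits, and relates them to the null cone.
Normed graded algebras are used to extend sections with norm control by Fang~\cite{Fang}, through their Berkovich spectra, and by Finski~\cite{Finski} in the complex case.
Our second proof starts from the same minimal vector and the same Haar integral as~\cite{FW}.
The idea of studying such integrals through a singularity of their generating function comes from Duistermaat and van der Kallen~\cite{DvdK}, who treat tori.
We are not aware of an earlier appearance of either proof.

\subsection{Organization of the paper}
Section~\ref{sec:basic} contains the easy inequality and states the two textbook facts that we use.
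Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
The remaining sections are not needed for that proof: Section~\ref{sec:theta} derives Theorem~\ref{thm:theta}, and Section~\ref{sec:poly} establishes~\eqref{eq:poly}.

\section{Weak duality and basic facts}\label{sec:basic}
Inner products are linear in the second argument, and $\mathrm du$ is the Haar probability measure on~$K$.
As $K$ is Zariski dense in~$G$, the two groups have the same invariant vectors, and
\begin{equation}\label{eq:haar}
  \Pi_k = \int_K u^{\ot k} \du,
  \qquad
  \Pi_k \, g^{\ot k} = \Pi_k \quad (g\in G).
\end{equation}
The second identity holds on~$K$ by invariance of the measure, and then on~$G$ by density.
It gives the easy half of the theorem, as in~\cite{FW}.

\begin{lem}\label{lem:weak}
For $v\in V$ and $k\geq1$, we have $\norm{\Pi_k v^{\ot k}} \leq \capa(v)^k$.
\end{lem}
\begin{proof}
For each $g\in G$, we have $\norm{\Pi_k v^{\ot k}} = \norm{\Pi_k (gv)^{\ot k}} \leq \norm{gv}^k$.
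\end{proof}

The first fact that we need is a general property of images of morphisms of complex varieties, and has nothing to do with reductivity~\cite[\S I.8 and \S I.10]{Mumford}.

\begin{fact}\label{fact:closure}
The Euclidean closure $\overline{G\cdot v}$ of an orbit is Zariski closed, that is, it is the common zero set of the polynomials that vanish on it.
\end{fact}

The second is the starting point of Gelfand theory~\cite[Theorems~10.7, 11.3, and~11.5]{Rudin}.

\begin{fact}[Gelfand]\label{fact:gelfand}
Let $J$ be a proper ideal of a commutative unital complex Banach algebra~$A$.
Then some unital algebra homomorphism $\chi\colon A\to\CC$ vanishes on~$J$ and satisfies $\abs{\chi(p)}\leq\norm p$ for all $p\in A$.
\end{fact}

\section{Proof of strong duality}\label{sec:proof}
The hard half of the theorem is a special case of a statement in which no group appears.

\begin{prp}\label{prp:moments}
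Let $Z\subseteq V$ be Zariski closed, and let $x$ be a bounded random vector with values in~$Z$.
Then
\[
  \limsup_{k\to\infty} \, \norm{\EE\, x^{\ot k}}^{\frac1k} \geq \inf_{w\in Z} \, \norm w.
\]
\end{prp}
\begin{proof}
Fix $r$ larger than the left-hand side, and choose $C$ with $\norm{\EE\, x^{\ot k}} \leq Cr^k$ for all $k\geq0$.
It suffices to find $w\in Z$ with $\norm w\leq r$.

Each polynomial $p\in\CC[V]$ is uniquely a finite sum $p(z)=\sum_k \braket{a_k, z^{\ot k}}$ with symmetric tensors $a_k\in V^{\ot k}$.
Define a norm by
\[
  \norm p_r := \sum_k r^k \norm{a_k}.
\]
The product of $\braket{a,z^{\ot k}}$ and $\braket{b,z^{\ot l}}$ is represented by the symmetrization of $a\ot b$, which has norm at most $\norm a\norm b$.
So $\norm\cdot_r$ is submultiplicative, and the completion~$A$ of $\CC[V]$ is a commutative unital Banach algebra.
By the Cauchy--Schwarz inequality,
\[
  \abs{\EE\, p(x)} \leq \sum_k \norm{a_k} \, \norm{\EE\, x^{\ot k}} \leq C \norm p_r.
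\]
Thus $p\mapsto\EE\, p(x)$ extends to a continuous linear functional~$L$ on~$A$.

Let $I\subseteq\CC[V]$ be the ideal of polynomials vanishing on~$Z$.
Its closure $\overline I$ is an ideal of~$A$.
This ideal is proper, because $L$ vanishes on it while $L(1)=1$.
Let $\chi$ be the homomorphism that Fact~\ref{fact:gelfand} provides for~$\overline I$.
On $\CC[V]$, it is evaluation at the point~$w$ whose coordinates are the values of~$\chi$ on the coordinate functions.
Since $\chi$ vanishes on~$I$, we have $w\in Z$.
Finally, the linear polynomial $p(z)=\braket{w,z}$ gives
\[
  \norm w^2 = \abs{\chi(p)} \leq \norm p_r = r\norm w,
\]
so $\norm w\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Z=\overline{G\cdot v}$, which is Zariski closed by Fact~\ref{fact:closure}, and $x=uv$ for Haar random $u\in K$.
Then $\EE\, x^{\ot k}=\Pi_k v^{\ot k}$ by~\eqref{eq:haar}, so Proposition~\ref{prp:moments} shows that the limit superior is at least $\capa(v)$.
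Lemma~\ref{lem:weak} shows that it is at most $\capa(v)$.
\end{proof}

\section{Extension to highest weights and isotypical components}\label{sec:theta}
The reduction in this section is the shifting trick, used as in~\cite[Section~4]{FW}.
We write $d_\nu=\dim V_\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Put $y=v^{\ot\ell}\ot v_\lambda^\dagger$, so that $\capa(y)=\capa_\theta(v)^\ell$.
Only the degrees $k=n\ell$ contribute to either limit.
For such~$k$, let $\nu=k\theta=n\lambda$.
The unit lowest weight vector $(v_\lambda^\dagger)^{\ot n}$ generates a copy of~$V_\nu^*$, so we may identify $y^{\ot n}$ with $v^{\ot k}\ot v_\nu^\dagger$.

Split $V^{\ot k}$ orthogonally into irreducibles.
By Schur's lemma, only the copies of~$V_\nu$ contribute invariants to $V^{\ot k}\ot V_\nu^*$.
Each contributes the line spanned by the unit vector $\mathrm{id}/\sqrt{d_\nu}$ in $\End(V_\nu)=V_\nu\ot V_\nu^*$, whose inner product with $z\ot v_\nu^\dagger$ is $\braket{v_\nu,z}/\sqrt{d_\nu}$.
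Writing $\Pi_n y^{\ot n}$ for the invariant part of~$y^{\ot n}$, we obtain
\begin{equation}\label{eq:shift}
  \norm{\Pi^+_{k,\nu} v^{\ot k}}^2 = d_\nu \, \norm{\Pi_n y^{\ot n}}^2.
\end{equation}
Weyl's dimension formula bounds $d_\nu$ by a polynomial in~$k$, so Theorem~\ref{thm:main} applied to~$y$ proves the first formula.

For the second, Schur's lemma gives $\Pi_{k,\nu}=d_\nu\int_K (u^{-1})^{\ot k}\,\Pi^+_{k,\nu}\,u^{\ot k}\du$.
Hence, for each $u_0\in K$,
\[
  \norm{\Pi^+_{k,\nu} (u_0v)^{\ot k}}^2
  \leq \norm{\Pi_{k,\nu} v^{\ot k}}^2
  = d_\nu \int_K \norm{\Pi^+_{k,\nu} (uv)^{\ot k}}^2 \du
  \leq d_\nu^2 \, \Capa_\theta(v)^{2k}.
\]
The first inequality holds because $\Pi^+_{k,\nu}\leq\Pi_{k,\nu}$ and the latter commutes with~$K$.
The last follows from~\eqref{eq:shift} and Lemma~\ref{lem:weak}, with $uv$ in place of~$v$.
Now take $2k$-th roots, apply the first formula to~$u_0v$, and take the supremum over~$u_0$.
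\end{proof}

\section{A polynomial lower bound}\label{sec:poly}
This section uses only~\eqref{eq:haar} and calculus.
We sum over~$k$ before integrating over~$K$.
The resulting integrand has positive real part wherever it is large, so there is no cancellation to control.

\begin{prp}\label{prp:poly}
If $\capa(v)=1$ and $d=\dim K$, then $\sum_{k\geq0} \binom{k+d}{d} \norm{\Pi_k v^{\ot k}}^2 = \infty$.
\end{prp}
\begin{proof}
Let $w$ be a shortest vector in the Euclidean closure of~$G\cdot v$, so $\norm w=1$, and put $f(u)=\braket{w,uw}$ for $u\in K$.
Then $\abs f\leq1$, and $f=1$ exactly on the stabilizer~$K_w$.
By~\eqref{eq:haar} and continuity, $\norm{\Pi_k v^{\ot k}}^2=\norm{\Pi_k w^{\ot k}}^2=\int_K f^k\du$.
With $s=d+1$, the binomial series gives
\[
  F(t) := \sum_{k\geq0} \binom{k+d}{d} \norm{\Pi_k v^{\ot k}}^2 \, t^k = \int_K (1-tf)^{-s} \du
  \qquad (0\leq t<1).
\]
It suffices to show that $F(t)\to\infty$ as $t\to1$.

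We claim that on some open set $U\supseteq K_w$, the function $1-f$ takes values in the convex cone
\[
  S=\{z\in\CC : s\,\abs{\im z}\leq\re z\}.
\]
An element~$X$ of the Lie algebra of~$K$ acts on~$V$ as~$iH$ with $H$ Hermitian.
For real~$\tau$, the operator $e^{\tau H}$ is the action of an element of~$G$, so $\norm{e^{\tau H}w}^2$ is minimal at $\tau=0$.
Thus $\braket{w,Hw}=0$, and
\[
  \im f(e^X) = \braket{w,(\sin H-H)w},
  \qquad
  1-\re f(e^X) = \braket{w,(1-\cos H)w}.
\]
For real~$h$ with $\abs h\leq1$, the mean value theorem gives $\abs{\sin h-h}\leq\abs h(1-\cos h)$.
Diagonalizing~$H$, we see that $1-f(e^X)\in S$ whenever $H$ has operator norm less than~$1/s$.
These elements~$e^X$ cover an open neighborhood~$U_0$ of the identity.
Since $f$ is constant on each coset~$uK_w$, the claim holds with $U=U_0K_w$.

The function $1-tf(u)$ has no zero on the compact set $[0,1]\times(K\setminus U)$, so the integral over $K\setminus U$ is bounded uniformly in~$t$.
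On~$U$, we have $1-tf=(1-t)+t(1-f)\in S$.
Hence $\abs{\arg(1-tf)}\leq1/s$, and
\[
  \re\bigl[(1-tf)^{-s}\bigr] \geq \cos(1)\,\abs{1-tf}^{-s} > 0.
\]
For a lower bound we may therefore discard all of~$U$ except the ball of radius $\delta=1-t$ about the identity, in a fixed chart.
For small~$\delta$, this ball has measure~$\Omega(\delta^d)$, and on it $\abs{1-tf}\leq\delta+\abs{1-f}=O(\delta)$ because $f$ is smooth.
Thus $F(t)\geq\Omega(\delta^{d-s})-O(1)$, which tends to infinity since $d-s=-1$.
\end{proof}

The series in Proposition~\ref{prp:poly} would converge if $\norm{\Pi_k v^{\ot k}}^2<k^{-d-2}$ for all large~$k$.
This proves~\eqref{eq:poly} when $\capa(v)=1$.
The case $\capa(v)>0$ follows by rescaling, and the case $\capa(v)=0$ is trivial.
Together with Lemma~\ref{lem:weak}, this proves Theorem~\ref{thm:main} again.

\end{document}
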